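\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\orb}{O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\PEN}{PENCIL}
\DeclareMathOperator{\POL}{POL}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\clo}{\overline{\orb}}
\newcommand{\we}{{\textstyle\bigwedge}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Normality of orbit closures of unstructured and skew-symmetric
matrix pencils and matrix polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the closure of the set of complex skew-symmetric matrix
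polynomials with any given size, grade (odd or even), and complete
eigenstructure is irreducible, normal, and Cohen--Macaulay, and has rational
singularities. For unstructured matrix polynomials, the corresponding closure
has rational singularities if all the left or all the right minimal indices are
zero. In every other case it is neither normal nor Cohen--Macaulay, but its
normalization has rational singularities. For grade one, this decides the
normality of every orbit closure of matrix pencils (representations of the
Kronecker quiver) and of skew-symmetric matrix pencils.
\end{abstract}

\section{Introduction}

The matrix polynomials that share a size, a grade, and a complete eigenstructure
form an \emph{orbit}. The closure of an orbit consists of the polynomials that
acquire this eigenstructure under suitable arbitrarily small perturbations. As
sets, these closures are well understood. Their inclusions are known for pencils
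\cite{Pok,EEK}, for matrix polynomials \cite{DJKV}, and for skew-symmetric
pencils and polynomials of odd grade \cite{DK,Dm}. They also describe the sets
of bounded rank. The unstructured $m\times n$ polynomials of grade $d$ and rank
at most $r<\min(m,n)$ form a union of $rd+1$ orbit closures \cite{DD17}. In
contrast, Dmytryshyn and Dopico \cite{DD18} found that the singular
skew-symmetric polynomials of odd grade and bounded rank form a single orbit
closure, and the same is true for even grade \cite{DDD}.

Much less is known about orbit closures as algebraic varieties. The basic
question is whether they are normal. Normality implies, for instance, that the
small perturbations of a polynomial that have a prescribed eigenstructure form a
single branch. For similarity classes of matrices, normality is a theorem of
Kraft and Procesi \cite{KP}, and the analogue that governs regular
skew-symmetric pencils is due to Ohta \cite{Oh}. These results describe an orbit
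closure only near a regular pencil. At singular pencils normality can fail: Zwara
\cite{Zw03} found a $3\times3$ pencil whose orbit closure is neither normal nor
Cohen--Macaulay. The positive results concern special situations, namely minimal
degenerations \cite{BeBo}, maximal orbits \cite{Bob}, and orbits with a one-step
desingularization, for which the normalization has rational singularities
\cite{Su,LW}. On the skew-symmetric side, the polynomials of rank at most two
form the cone over a quantum Grassmannian, which is normal and Cohen--Macaulay
\cite{SS}, and symmetric quivers of finite type $A$ are treated in \cite{KLR}.

In this paper we answer the question for all orbits, sizes, and grades. We prove
that \emph{every orbit closure of skew-symmetric matrix polynomials has rational
singularities}, and so is normal and Cohen--Macaulay (Theorem~\ref{th:skew}). We
also prove that \emph{an orbit closure of unstructured pencils or polynomials is
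normal if and only if the orbit does not have both a positive left and a
positive right minimal index}. The same condition characterizes the
Cohen--Macaulay property and rational singularities, and the normalization has
rational singularities in all cases (Theorems~\ref{th:pencil} and
\ref{th:poly}).

The two results need different methods. In the unstructured case we show that
the orbit closures with no nonzero eigenvalue are log canonical centres of one
explicit hypersurface. This hypersurface is modelled on the Frobenius splittings
of Mehta and van der Kallen \cite{MvdK} and of Knutson \cite{Kn}. In the
skew-symmetric case we use no linearization, so the parity of the grade plays no
role. Instead, we divide the Pfaffians of each size by their common divisor,
rescale them, and pass to a limit. The limit is a cone built from a space of
quasi-maps to a flag variety, whose singularities are known from the work of
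Braverman and Finkelberg \cite{BF1,BF2} and Kato \cite{Ka18,Ka21}. For constant
matrices this is the classical horospherical contraction \cite{Vi,Th}. Maps from
curves to spherical varieties and to their contractions are studied, for other
purposes, in \cite{GN}.

Section~\ref{sec:prepen} collects what we need about pencils and singularities,
and Section~\ref{sec:pen} contains the classification for unstructured pencils.
Section~\ref{sec:prepol} recalls the background on matrix polynomials and
quasi-maps. The theorems on unstructured and skew-symmetric polynomials are
proved in Section~\ref{sec:pol}. Section~\ref{sec:concl} lists some problems that
remain open.

All varieties are complex and reduced, and rank means normal rank. A condition
on all the left (or right) minimal indices holds trivially when there are none.
We identify the space $S_e$ of polynomials of degree at most $e$ with the binary
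forms of degree $e$. Thus zeros and common divisors are always taken on $\PP^1$,
including $\infty$.

\section{Preliminaries on matrix pencils and singularities}\label{sec:prepen}

The group $G=GL_m\times GL_n$ acts by strict equivalence on the space
$\PEN=\PEN_{m\times n}$ of pencils $A+\lambda B$. We write $\orb(M)$ for the
orbit of $M$. Every pencil is equivalent to a direct sum of Kronecker blocks,
unique up to order \cite{Ga}. The block $L_k$ is $k\times(k+1)$, with $\lambda$
on the diagonal and $1$ on the superdiagonal, and gives a right minimal index
$k\ge0$. Its transpose $L_k^T$ gives a left minimal index. The regular block
$E_k(\mu)$ is $k\times k$, with $\lambda-\mu$ on the diagonal and $1$ on the
superdiagonal. Exchanging the two coefficients of $E_k(0)$ gives $E_k(\infty)$.

For pencils $N,N'$, let $\Hom(N,N')$ and $\Ext(N,N')$ be the kernel and cokernel
of the map $(C,C')\mapsto N'C-C'N$ from pairs of constant matrices to pencils.
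The normal space to $\orb(N)$ is $\Ext(N,N)$. If $\Ext(N,N')=0$, then every
pencil $\left[\begin{smallmatrix}N'&*\\0&N\end{smallmatrix}\right]$ is
equivalent to $N'\oplus N$. Order the blocks by
\begin{equation}\label{eq:order}
L_0^T\prec L_1^T\prec\cdots\prec\text{regular blocks}\prec\cdots\prec L_1\prec L_0 .
\end{equation}
If $N\prec N'$, then $\Ext(N,N')=0$ and $\Hom(N',N)=0$. Moreover, $\Ext$
vanishes between equal singular blocks and between regular blocks with different
eigenvalues. The dimensions of all these spaces can be found in \cite{DE}.

A pencil of full column rank is determined, up to equivalence, by the cokernel
of the map $\cO(-1)^n\to\cO^m$ that it defines on $\PP^1$, and this
correspondence preserves $\Hom$. The block $L_k^T$ corresponds to $\cO(k)$, and
regular blocks correspond to torsion sheaves.

We will need a grading of the normal space. Let $M$ be in Kronecker form with no
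eigenvalue other than $0$. Assign weights $\rho_i$ to the rows and $\gamma_j$ to
the columns. Give the entry $a_{ij}$ of $A$ the weight $\rho_i+\gamma_j$, and
the entry $b_{ij}$ of $B$ the weight $\rho_i+\gamma_j-1$. We require that all
nonzero entries of the coefficients of $M$ have weight $0$, which leaves one
free parameter per block.

Each block $L_\varepsilon$ or $E_l(0)$ contains one zero column of $A$, whose
weight we call $x$. Each block $L_\eta^T$ or $E_l(0)$ contains one zero row of
$A$, whose weight we call $y$. For $E_l(0)$ we have $x+y=l$. We fix a large
integer $K$ and put
\[
\begin{aligned}
&x=y=l/2 &&\text{for } E_l(0),\\
&x=K,\quad x'=K-\varepsilon-\tfrac12&&\text{for } L_\varepsilon,\\
&y=K,\quad y'=K-\eta-\tfrac12&&\text{for } L_\eta^T .
\end{aligned}
\]
An entry of $B$ that lies in a zero row and a zero column of $B$ then has weight
$y'+x'$.

\begin{lemma}\label{lem:weights}
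The space $\Ext(M,M)$ is graded, with positive weights. The rows of one block and
the columns of another (or the same) block contribute the following weights, in
steps of one:
\begin{center}
\begin{tabular}{llll}
rows & columns & condition & weights\\ \hline
$L_\eta^T$ & $L_\varepsilon$ & & $y'+x',\dots,y+x$\\
$L_\eta^T$ or $E_l(0)$ & $L_\varepsilon$ or $E_{l'}(0)$ & not both singular
 & $|y-x|+1,\dots,y+x$\\
$L_k$ & $L_{k'}$ & $k>k'$ & $1,\dots,k-k'-1$\\
$L_{k'}^T$ & $L_k^T$ & $k>k'$ & $1,\dots,k-k'-1$
\end{tabular}
\end{center}
The other pairs of blocks contribute nothing.
\end{lemma}

\begin{proof}
Let $\delta$ be a perturbation in the given rows and columns. In the first two
cases, the vector $\xi=(1,-\lambda,\lambda^2,\dots)^T$ is annihilated by the
column block, exactly or modulo $\lambda^{l'}$. The row block has an analogous
left vector $\kappa$. Take the coefficients of $\kappa^T\delta\xi$, and if
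regular blocks are involved keep only the powers of $\lambda$ below the smallest
of their sizes. These functionals are independent and vanish on the tangent
space to the orbit, and their number is the dimension of $\Ext$. The coefficient
of $\lambda^j$ has weight $y+x-j$, which gives the first two lines.

In the third case $\Hom$ vanishes. So the character of $\Ext$ is that of the
space of perturbations minus those of the column and row operations. With
$u=t+\dots+t^k$ and $v=1+\dots+t^{-k'}$, this is
\[
(1+t^{-1})uv-(1+u)v-u(v-1)=t+\dots+t^{k-k'-1}.
\]
The fourth case is the transpose of the third. For the remaining pairs $\Ext=0$.
\end{proof}

We now turn to singularities. We write $X^\nu$ for the normalization of a variety
$X$. The \emph{branches} of $X$ at a point are the points of $X^\nu$ above it. A
seminormal variety with one branch at each point is normal. A variety has
\emph{rational singularities} if it is normal and $R^i\pi_*\cO_Z=0$ for $i>0$,
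for one (equivalently, every) resolution $\pi:Z\to X$. Such a variety is
Cohen--Macaulay. Normality, the Cohen--Macaulay property, and rational
singularities are open conditions. Under a smooth morphism, each holds at a point
if and only if it holds at the image, and normalization commutes with smooth
base change.

A nonzero function $f$ on a smooth variety is \emph{log canonical} if
$v(f)\le\mathsf A(v)$ for every divisorial valuation $v$, where $\mathsf A(v)$
is the log discrepancy. The centres of the valuations for which equality holds
are the \emph{log canonical centres} of $f$. For a monomial valuation,
$\mathsf A(v)$ is the sum of the weights of the coordinates. We use the
following known results.

\begin{theorem}\label{th:facts}
\begin{enumerate}
\item[\rm(i)] {\rm\cite{Bou}} A retract of an affine variety with rational
singularities has rational singularities.
\item[\rm(ii)] {\rm(Hironaka's lemma \cite[Lem.~III.9.12]{Ha77}, and \cite{El})}
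Let $s$ be a nonzero regular function on an irreducible variety $\cX$. Suppose
that the scheme $\{s=0\}$ is irreducible and generically reduced, and that its
reduction has rational singularities. Then this scheme is reduced, and $\cX$ has
rational singularities along it.
\item[\rm(iii)] {\rm\cite[Sect.~8]{Ko97}} A homogeneous polynomial is log
canonical if, for some weights of the variables, its part of least weight is a
squarefree monomial.
\item[\rm(iv)] {\rm\cite{Am,KK,FL18,FL22}} If $f$ is log canonical, then every
union of its log canonical centres is seminormal, and the normalization of each
centre has Du~Bois singularities.
\item[\rm(v)] {\rm\cite{Ha62}} The analytic germ of a Cohen--Macaulay variety
cannot be disconnected by removing a closed analytic subset of codimension at
least two.
\end{enumerate}
\end{theorem}

Here $X$ is \emph{Du~Bois} if $\cO_X$ is naturally quasi-isomorphic to the
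zeroth graded piece $\underline\Omega^0_X$ of the Du~Bois complex. Call a
variety \emph{Tate} if its compactly supported cohomology $H^i_c$ is zero for
odd $i$ and of Hodge type $(i/2,i/2)$ for even $i$. The next two lemmas are
standard in nature.

\begin{lemma}\label{lem:hodge}
If a normal Du~Bois variety $X$ has a projective resolution $\pi:Z\to X$ with
Tate fibres, then $X$ has rational singularities.
\end{lemma}

\begin{proof}
The functor $\mathrm{Gr}_F^0\mathrm{DR}$ on complexes of mixed Hodge modules is
exact, commutes with proper direct images, and sends $\mathbb Q_X$ to
$\underline\Omega_X^0$ \cite{Sa90,Sa00}. It is therefore enough to show that it
kills the cone of $\mathbb Q_X\to\pi_*\mathbb Q_Z$.

The fibres of $\pi$ are connected, so the stalks of this cone have only Hodge
types $(k,k)$ with $k\ge1$. After stratifying $X$, the cone becomes an iterated
extension of shifts of objects $\phi_*j_!\mathbb V$. Here $\phi$ is proper, $j$
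is the inclusion of the complement of a normal crossing divisor in a smooth
variety, and $\mathbb V$ is a variation of Hodge structure of type $(k,k)$ with
$k\ge1$. The filtered de~Rham complex of $j_!\mathbb V$ is the logarithmic
de~Rham complex of a Deligne extension of $\mathbb V$. This complex equals its
$F^1$, so its $\mathrm{Gr}_F^0$ is zero.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $\Xi\subset Y\times\C^k$ be closed, irreducible, and stable under the
scaling of $\C^k$. Suppose that $\Xi\to Y$ is surjective with irreducible
general fibre. Then $Y^\nu$ is a retract of $\Xi^\nu$, and $\Xi$ has as many
branches at $(y,0)$ as $Y$ has at $y$.
\end{lemma}

\begin{proof}
The normalization of $\cO_\Xi$ is nonnegatively graded. Its part of degree zero
is the integral closure of $\cO_Y$ in $\C(\Xi)$. Since the general fibre is
irreducible, $\C(Y)$ is algebraically closed in $\C(\Xi)$, so this part is
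$\cO_{Y^\nu}$. Thus $Y^\nu$ is both the quotient and the fixed locus of
$\Xi^\nu$. The points above $(y,0)$ are finite in number, and hence fixed.
\end{proof}

\section{Singularities of orbit closures of matrix pencils}\label{sec:pen}

This section is devoted to the following classification.

\begin{theorem}\label{th:pencil}
Let $M$ be an $m\times n$ pencil and let $X=\clo(M)$. Then $X^\nu$ has rational
singularities, and the following statements are equivalent:
\begin{enumerate}
\item[\rm(a)] $X$ has rational singularities;
\item[\rm(b)] $X$ is normal;
\item[\rm(c)] $X$ is Cohen--Macaulay;
\item[\rm(d)] all the left minimal indices are zero, or all the right minimal
indices are zero.
\end{enumerate}
\end{theorem}

We first construct a resolution. Divide the rows and the columns into the same
number of consecutive groups, possibly empty, and mark some of the diagonal
blocks with numbers $z_j$. Let $W$ be the space of block upper triangular pencils
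whose marked blocks have the form $(\lambda-z_j)B_j$. It is stable under the
block triangular subgroup $G_W\subset G$. Hence we obtain a vector bundle over
$G/G_W$ and a projective map
\begin{equation}\label{eq:Z}
\pi:Z=G\times_{G_W}W\longrightarrow\PEN .
\end{equation}
The fibre $\pi^{-1}(N)$ is the variety of pairs of flags that put $N$ in this
form.

A linear change of $(A,B)$ allows us to assume that $\infty$ is not an eigenvalue
of $M$. Collect the equal singular blocks of $M$ into single unmarked diagonal
blocks, and arrange these and the regular part in decreasing order with respect
to \eqref{eq:order}. Subdivide the regular part into square blocks marked by the
eigenvalues. The sizes used for an eigenvalue are the parts of the partition
conjugate to its partial multiplicities. Call the resulting bundle $Z(M)$.

\begin{lemma}\label{lem:res}
The map $Z(M)\to\clo(M)$ is a resolution. If all the marks are replaced by $0$,
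then \eqref{eq:Z} is a resolution of $\clo(M_0)$, where $M_0$ has the minimal
indices of $M$ and no eigenvalue other than $0$.
\end{lemma}

\begin{proof}
The orbits of $L_k^{\oplus j}$ and of its transpose are open. So the unmarked
blocks of a general element of $W$ are equivalent to those of $M$. In the regular
part, $B^{-1}A$ is a general block triangular matrix with prescribed scalar
diagonal blocks. For each eigenvalue, its Jordan partition is conjugate to the
partition formed by the block sizes, and it admits only one flag of the given
type. This is the classical birationality of the generalized Springer map for
$GL_n$, valid for any order of the sizes \cite{Ja}. The vanishing of $\Ext$ in
\eqref{eq:order} removes the remaining off-diagonal blocks, and the vanishing of
$\Hom$ makes the remaining steps of the flags unique.
\end{proof}

The next proof follows the paving method of \cite{DLP}.

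\begin{lemma}\label{lem:tate}
If all the marks are $0$, then every fibre of a map \eqref{eq:Z} is Tate.
\end{lemma}

\begin{proof}
Let $F=\pi^{-1}(N)$. The group $G$ and the separate scalings of $A$ and $B$ act
on $Z$. Suppose that a one-parameter subgroup of their product fixes $N$ and has
nonnegative weights on a stable complement $Y$ of the tangent space to
$\orb(N)$. The map $G\times(N+Y)\to\PEN$ is smooth along $G\times\{N\}$, so
$\pi^{-1}(N+Y)$ is smooth in an invariant neighbourhood of $F$. A point of this
neighbourhood lies in $F$ if and only if it has a limit in $F^{\C^*}$ as
$t\to\infty$. By \cite{BB}, $F$ is filtered by affine bundles over open and
closed parts of $F^{\C^*}$. Thus $F$ is Tate if $F^{\C^*}$ is Tate.

We argue by induction on the size. If $N=N'\oplus N''$ nontrivially, with
$\Ext(N',N'')=0$, we scale one summand. Then $F^{\C^*}$ is a disjoint union of
products of fibres of maps \eqref{eq:Z} over $N'$ and $N''$, and induction
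applies.

Otherwise $N$ is a single singular block, or is regular with a single eigenvalue.
Replacing $B$ by $B+cA$ does not change $F$, so we may assume that the eigenvalue
is $0$ or $\infty$. We use the grading of Lemma~\ref{lem:weights}, with $A$ and
$B$ exchanged for $\infty$. Perturb the free parameter of each block by a small
general rational number. The weights on $Y$ stay positive, while the row weights
become distinct and so do the column weights. After clearing denominators we
obtain a one-parameter subgroup for which $F^{\C^*}$ is finite.
\end{proof}

For $n\times n$ pencils write $\det(A+\lambda B)=\sum_kc_k\lambda^k$. Let
$\alpha_j$ be the leading principal minor of size $j$ of $A$, and let $\beta_j$
be the trailing principal minor of size $j$ of $B$, so that $\beta_n=c_n$. Define
\[
f=\prod_{k=0}^nc_k\prod_{j=1}^{n-1}\alpha_j\beta_j .
\]

\begin{lemma}\label{lem:lc}
The polynomial $f$ is log canonical. If $M$ is an $n\times n$ pencil with no
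eigenvalue other than $0$, then $\clo(M)$ is a log canonical centre of $f$.
\end{lemma}

\begin{proof}
Say that $a_{ij}$ has level $i+j$ and $b_{ij}$ has level $i+j+n$, and weight each
variable by the square of its level. In every monomial of $\alpha_j$, $c_k$, and
$\beta_j$ the mean level is $j+1$, $n+1+k$, and $3n+1-j$, respectively. Each of
these factors has exactly one monomial of constant level, namely the product of
all the variables of that level. By convexity, this is its part of least weight.
Every level $2,\dots,3n$ occurs once, so Theorem~\ref{th:facts}(iii) applies.

Now use the grading of Lemma~\ref{lem:weights}, and let $Y$ be a graded
complement of the tangent space to $\orb(M)$. Let $v$ be the monomial valuation
on $G\times(M+Y)$ given by the weights of $Y$. Its centre is $G\times\{M\}$, and
the map to $\PEN$ is smooth along this centre. Under a smooth map, the log
canonical centres of a pullback are the components of the preimages of the log
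canonical centres. So it suffices to prove that $v(f)\ge\mathsf A(v)$.

Let $x,y,x',y'$ now denote the lists of the numbers attached to the blocks. Since
$M$ is square, $x$ and $y$ are the same list, of length $c$ say, and $x'$ and
$y'$ have equal lengths. Put
\[
D=\sum_i(x_i+y_i),\qquad
\mu=\sum_{i<j}\bigl(\min(x_i,x_j)+\min(y_i,y_j)\bigr),
\]
and define $D'$ and $\mu'$ in the same way from $x',y'$. Pairing rows with
columns along the nonzero entries of $A$, or of $B$, shows that $c_0$ has weight
$D$ and $c_n$ has weight $D'$. Since $c_k$ has weight $D-k$, we get
\[
v(c_0\cdots c_n)\ge D'+(D'+1)+\dots+D .
\]

On $M+Y$, the submatrix of $A$ complementary to the $c$ zero rows and columns has
constant nonzero determinant, because this determinant has weight $0$. Its Schur
complement is a $c\times c$ matrix with entries of weights $y_i+x_j$. For
$1\le l<c$, the minors of size $c-l$ of the Schur complement generate the same
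ideal as the minors of size $n-l$ of $A$. Hence $v(\alpha_{n-l})$ is at least
the sum of the $c-l$ smallest $x_i$ and the $c-l$ smallest $y_i$. Summing over
$l$ gives $v(\prod\alpha_j)\ge\mu$. Likewise $v(\prod\beta_j)\ge\mu'$. With
$h(t)=t(t+1)/2$, we conclude that
\begin{equation}\label{eq:vf}
v(f)\ge h(D)-h(-D')+\mu+\mu' .
\end{equation}

To compute $\mathsf A(v)$, define
\[
\Phi_\pm(x,y)=\sum_{i,j}h\bigl(\pm(y_i+x_j)\bigr)
-\sum_{i<j}h\bigl(\pm|x_i-x_j|\bigr)-\sum_{i<j}h\bigl(\pm|y_i-y_j|\bigr).
\]
Expanding the quadratic and the linear parts separately gives
$\Phi_\pm(x,y)=h(\pm D)\pm\mu$ for any two lists of equal length. A progression
from $a$ to $b$ in steps of one has sum $h(b)-h(a-1)=h(b)-h(-a)$. Add the
progressions in Lemma~\ref{lem:weights}, using that the lists $x$ and $y$
coincide and that $y_i-x_j=0$ for two singular blocks. The result is
\[
\mathsf A(v)=\Phi_+(x,y)-\Phi_-(x',y'),
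\]
which is the right-hand side of \eqref{eq:vf}.
\end{proof}

We next count branches by cancelling one block at a time, in the spirit of
Bongartz \cite{Bon}. For earlier results on the branches of orbit closures, see
\cite{Zw02}.

\begin{lemma}\label{lem:branch}
Let $M$ have full column rank and no eigenvalue other than $0$. Then $\clo(M)$
has one branch at each of its points $N$ of full column rank.
\end{lemma}

\begin{proof}
Let $T$ be the regular part of $M$. For $k\ge0$, let $X(T,k)$ be the closure of
the set of pencils equivalent to $T\oplus R$ with $R$ an arbitrary $k\times k$
pencil. We first show that $X(T,k)$ has one branch at each regular pencil.

The variety $X(T,k)$ is the image of the map \eqref{eq:Z} that has the marked
blocks of $Z(T)$ followed by one unmarked $k\times k$ block. The fibre over a
regular pencil consists of the flags $F_1\subset\dots\subset F_s$ of given
dimensions in its root space for the eigenvalue $0$ that satisfy
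$\mathsf nF_j\subset F_{j-1}$, where $\mathsf n$ is the associated nilpotent
operator. Every such flag can be completed by one-dimensional steps with the same
property. The completed flags form a fibre of a generalized Springer map, which
is connected by \cite{KP} and Zariski's main theorem. So our fibre is connected.
As $Z$ is smooth and irreducible, it maps onto $X(T,k)^\nu$, and the claim
follows.

We now use induction on the number $p$ of left minimal indices. For $p=0$ we
have $\clo(M)=X(T,0)$. Let $p\ge1$ and $X=\clo(M)$. Write $N=N'\oplus N''$,
where $N'=L_e^T$ and $e$ is the smallest left minimal index of $N$. Let $H$ be
the set of pencils
\[
\begin{bmatrix}N'&*\\0&R\end{bmatrix}\quad\text{with}\quad\Ext(N',R)=0,
\]
and put $\Xi=X\cap H$. Then $N\in\Xi$. The map $G\times H\to\PEN$ is smooth,
because the cokernel of its differential at $(1,L)$ is $\Ext(N',L)=0$. So $\Xi$
and $X$ have the same number of branches at $N$.

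The variety $G\times\Xi$ is a principal bundle, with connected group, over the
variety of pairs $(L,\iota)$ such that $L\in X$, $\Ext(N',L)=0$, and
$\iota\in\Hom(N',L)$ is injective. The latter is open in a vector bundle over an
open subset of $X$. Hence $\Xi$ is irreducible and $\Xi\cap\orb(M)$ is dense in
it.

The variety $\Xi$ is stable under scaling the block $*$. Let $X''$ be its image
under the projection to $R$. It is closed in the set where $\Ext(N',R)=0$. For a
general $R\in X''$, the points of $\orb(M)$ are dense in the fibre over $R$. They
are parametrized by a surjection $M\to R$ with kernel equivalent to $N'$, an
identification of the kernel with $N'$, and splittings of the two underlying
linear maps. These surjections form an open subset of $\Hom(M,R)$, since
$\orb(N')$ is open. The other choices form a torsor under a connected group. So
the general fibre is irreducible. By Lemma~\ref{lem:cone}, it remains to show
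that $X''$ has one branch at $N''$.

A general point of $X''$ is the cokernel of a general map $N'\to M$. In terms of
sheaves this is a map $\cO(e)\to\mathcal E\oplus\mathcal T$, where $\mathcal E$
is a bundle of rank $p$ and $\mathcal T$ corresponds to $T$. Having a nonzero
left null vector of degree less than $e$ is a closed condition, and $N$ does not
satisfy it. Therefore $M$ does not satisfy it either, and $\mathcal E(-e)$ is
globally generated.

If $p\ge2$, a general section of $\mathcal E(-e)$ has no zeros. The general
cokernel is then $\mathcal E''\oplus\mathcal T$ for a fixed bundle
$\mathcal E''$ of rank $p-1$. So $X''$ is open in an orbit closure to which
induction applies. If $p=1$, the general cokernel is the sum of $\mathcal T$ and
the structure sheaf of a general divisor. So $X''$ is open in some $X(T,k)$, and
$N''$ is regular.
\end{proof}

The last lemma identifies the obstruction behind Zwara's example
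$L_1\oplus L_1^T$.

\begin{lemma}\label{lem:bad}
Let $M$ contain blocks $L_\varepsilon$ and $L_\eta^T$ with
$\varepsilon,\eta\ge1$, and let $a\ne b$ not be eigenvalues of $M$. Replace these
two blocks by $L_{\varepsilon-1}\oplus E_1(a)\oplus E_1(b)\oplus L_{\eta-1}^T$ to
obtain $N$. Then $N\in\clo(M)$, and $\clo(M)$ is neither normal nor
Cohen--Macaulay at $N$.
\end{lemma}

\begin{proof}
We may assume that $a$, $b$, and the eigenvalues of $M$ are finite. Let $r$ be
the rank of $M$, and let $r'$ and $r''$ be the sums of its right and of its left
minimal indices. Group the diagonal blocks of $Z=Z(M)$ into a wide block with
$r'$ rows, the regular block, and a tall block with $r''$ columns. Every nonzero
$r\times r$ minor of an element of $W$ is a product of maximal minors of these
three blocks.

Let $\zeta\in Z$ be such that $\pi(\zeta)$ has rank $r$. The maximal minors of
the wide block give a Pl\"ucker vector $\kappa'(\zeta)$ of the right null space
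of $\pi(\zeta)$, with coordinates in $S_{r'}$. As a point of projective space it
depends continuously on $\zeta$. The tall block gives $\kappa''(\zeta)$ for the
left null space in the same way. Let $d'$ and $d''$ be the greatest common
divisors of the coordinates of $\kappa'$ and $\kappa''$. The right minimal
indices of $\pi(\zeta)$ add up to $r'-\deg d'$, and the left ones to
$r''-\deg d''$. The greatest common divisor of its $r\times r$ minors is
$d'd''\chi$, where $\chi$ is the determinant of the regular part of $M$.

Over $N$ this forces $\{d',d''\}=\{\lambda-a,\lambda-b\}$. Both assignments
occur: we may put $L_{\varepsilon-1}\oplus E_1(a)$ in the place of
$L_\varepsilon$ and $E_1(b)\oplus L^T_{\eta-1}$ in the place of $L_\eta^T$, or
exchange $a$ and $b$. Thus $\pi^{-1}(N)$ is the disjoint union of two nonempty
closed sets. Each of $\kappa'$ and $\kappa''$ is constant on these sets, with two
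different values. In particular, $\clo(M)$ is not normal at $N$.

The preimage of a small analytic neighbourhood of $N$ splits accordingly as
$Z_a\sqcup Z_b$, with $\kappa'(Z_a)\cap\kappa'(Z_b)=\emptyset$ and
$\kappa''(Z_a)\cap\kappa''(Z_b)=\emptyset$. If $d'=1$ at one point of a fibre of
$\pi$, then $d'=1$ on the whole fibre and $\kappa'$ is constant on it. The same
holds for $d''$ and $\kappa''$. Hence $\pi(Z_a)\cap\pi(Z_b)$ lies in the image
of the set where $d'\ne1$ and $d''\ne1$. These are proper closed conditions on
two independent blocks of $W$, so the intersection has codimension at least two.
Both $\pi(Z_a)$ and $\pi(Z_b)$ are closed analytic sets of full dimension at
$N$, and Theorem~\ref{th:facts}(v) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pencil}]
Statement (a) implies (b) and (c), and each of these implies (d) by
Lemma~\ref{lem:bad}. It remains to prove that $X^\nu$ has rational singularities
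and that (d) implies normality. We may assume that $M\ne0$.

\emph{Step 1: $M$ is square and has no eigenvalue other than $0$.} By
Lemma~\ref{lem:lc} and Theorem~\ref{th:facts}(iv), $X$ is seminormal and $X^\nu$
is Du~Bois. The fibres of $Z(M)\to X^\nu$ are connected components of fibres of
$\pi$. So $X^\nu$ has rational singularities by Lemmas~\ref{lem:tate} and
\ref{lem:hodge}.

Assume (d). After transposing if necessary, all the right minimal indices are
zero. Let $r$ be the rank of $M$ and let $g=\beta_r$. This is a factor of $f$
that does not vanish identically on $X$. Every pencil in $X\setminus\{g=0\}$ has
rank $r$, and the common kernel of its coefficients has dimension exactly $n-r$.
The pencils of rank $r$ in $X$ form a locally trivial bundle over the
Grassmannian of these kernels, and Lemma~\ref{lem:branch} applies to its fibre.
Thus $X\setminus\{g=0\}$ has one branch everywhere, and so it is normal.

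The hypersurface $\{g=0\}$ is a log canonical centre of $f$, so $X\cup\{g=0\}$ is
seminormal. A function on $X$ that vanishes on $X\cap\{g=0\}$ therefore extends
by zero to a regular function on this union. Hence the ideal $(g)$ of $\C[X]$ is
radical. Every element of the normalization of $\C[X]$ has the form $u/g^k$ with
$u\in\C[X]$. If $k\ge1$, its integral equation puts a power of $u$ in $(g)$, so
$u\in(g)$ and $k$ can be lowered. Thus $X$ is normal.

\emph{Step 2: $M$ has no eigenvalue other than $0$.} Add zero rows (or columns)
to obtain a square pencil $\widetilde M$. This does not affect (d). The variety
$\clo(\widetilde M)$ is the closure of the set of pencils
$\left[\begin{smallmatrix}M'\\CM'\end{smallmatrix}\right]$ with $M'\in\orb(M)$
and $C$ constant, and similarly for columns. So $X$ is a retract of
$\clo(\widetilde M)$, and $X^\nu$ is a retract of $\clo(\widetilde M)^\nu$ by
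Lemma~\ref{lem:cone}. Now apply Step~1 and Theorem~\ref{th:facts}(i).

\emph{Step 3: arbitrary $M$.} Multiply all the marks of $Z(M)$ by $t\in\C$. This
gives a family of vector bundles $Z_t$ on $G/G_W$. Scaling $A$ identifies $Z_t$
with $Z_1=Z(M)$ for $t\ne0$, and $Z_0$ resolves $\clo(M_0)$ by
Lemma~\ref{lem:res}. We have
\[
H^i(Z_t,\cO)=\bigoplus_kH^i(G/G_W,\operatorname{Sym}^kZ_t^*).
\]
For $t=0$ and $i>0$ this vanishes by Step~2. By semicontinuity, each summand
vanishes for small $t$, and hence for $t=1$. So $X^\nu$ has rational
singularities. Moreover, the spaces $H^0(\operatorname{Sym}^kZ_t^*)$ form a
vector bundle in $t$. Under (d), the restriction of the forms of degree $k$ on
$\PEN$ to this space is surjective for $t=0$, by Step~2. It is then surjective
for small $t$, and hence for $t=1$. This means that $\C[X]=\C[X^\nu]$.
\end{proof}

\section{Preliminaries on matrix polynomials and quasi-maps}\label{sec:prepol}

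Let $\POL_{d,m\times n}$ be the space of $m\times n$ matrices with entries in
$S_d$, where $d\ge1$ is the grade. The complete eigenstructure of such a matrix
$P$ consists of its finite and infinite elementary divisors and of its left and
right minimal indices \cite{DDM,Fo}. The orbit $\orb(P)$ is the set of all
elements of $\POL_{d,m\times n}$ with this eigenstructure. If $P$ is
skew-symmetric, then $\orb^{ss}(P)$ is the set of skew-symmetric elements of
$\orb(P)$.

The first companion pencil $C_P$ has the same elementary divisors and left minimal
indices as $P$, and its right minimal indices are those of $P$ increased by $d-1$
\cite{DDM}. The following lemma is a form of the known transversality of
companion pencils, see \cite{DJKV}.

\begin{lemma}\label{lem:comp}
The map $G\times\POL_{d,m\times n}\to\PEN$, $(g,P')\mapsto g\cdot C_{P'}$, is
smooth, and the preimage of $\clo(C_P)$ is $G\times\clo(P)$.
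\end{lemma}

\begin{proof}
The last $n(d-1)$ rows of $C_{P'}$ form a fixed pencil equivalent to
$L_{d-1}^{\oplus n}$, whose orbit is open. Every pencil with these last rows is
brought to companion form, in a unique way, by adding constant combinations of
them to the first $m$ rows. So the differential is surjective. The preimage of
$\orb(C_P)$ is $G\times\orb(P)$, and taking preimages under an open map commutes
with closure.
\end{proof}

Let $V=\C^m$. The \emph{degree} of a subspace $F\subset V\otimes\C(\lambda)$ is
the degree of its Pl\"ucker vector written with coprime coordinates. It equals
the sum of the minimal indices of $F$, and also the degree of the annihilator
$F^\perp$ \cite{Fo}. The subbundle of $V\otimes\cO$ defined by $F$ is
$\bigoplus_j\cO(-\varepsilon_j)$, where the $\varepsilon_j$ are these minimal
indices.

Fix nonnegative integers $a=(a_1,\dots,a_m)$ with $a_m=0$. Drinfeld's space of
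\emph{quasi-maps} is the projective variety
\[
Q^a\subset\prod_{i=1}^m\PP\bigl(\we^iV\otimes S_{a_i}\bigr)
\]
of tuples $([u_i])$ such that $u_i\in\we^iF_i$ for some complete flag
$F_1\subset\dots\subset F_m$ of $V\otimes\C(\lambda)$. The last factor is a
point. For $\nu\in\mathbb N^m$, let $\cO(\nu)$ be the restriction of
$\cO(\nu_1,\dots,\nu_m)$.

\begin{theorem}\label{th:qm}
\begin{enumerate}
\item[\rm(i)] {\rm\cite{FM}, \cite[Thm.~1.2]{BF1}} The variety $Q^a$ is
irreducible and has rational singularities. The tuples in which no $u_i$ has a
zero on $\PP^1$ are dense in it.
\item[\rm(ii)] {\rm\cite[Thm.~B and Cor.~C]{Ka21}} $H^j(Q^a,\cO(\nu))=0$ for
$j>0$ and $\nu\in\mathbb N^m$.
\item[\rm(iii)] {\rm\cite{BF2,Ka18,Ka21}} For $\nu\in\mathbb N^m$, every section
of $\cO(\nu)$ is a polynomial in the coefficients of the $u_i$.
\end{enumerate}
\end{theorem}

Part (iii) combines three published statements. Restriction of sections from
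$Q^{a'}$ to $Q^a$ is surjective for $a'\ge a$ \cite[Cor.~C]{Ka21}. The graded
inverse limit of these spaces of sections is dual to the global Weyl module
$\mathbb W(\nu)$ \cite[Thms.~1.8 and 2.6]{BF2}. Finally,
$\mathbb W(\nu+\nu')$ embeds in $\mathbb W(\nu)\otimes\mathbb W(\nu')$
\cite[Thm.~3.3 and Cor.~3.4]{Ka18}. So the ring of sections is generated by the
duals of the fundamental modules, which for $SL_m$ are $\we^iV[\lambda]$.

\begin{lemma}\label{lem:C}
Let $2r\le m$. Let $\cC$ be the set of tuples $(w_1,\dots,w_r)$, with
$w_k\in\we^{2k}V\otimes S_{a_{2k}}$, for which there is a complete flag with
$\deg F_i\le a_i$ for all $i$ and $w_k\in\we^{2k}F_{2k}$ for all $k$. Then $\cC$
is an irreducible closed variety with rational singularities.
\end{lemma}

\begin{proof}
Let $E$ be the total space of the sum of the $m$ tautological line bundles on
$Q^a$. It has rational singularities. It maps properly and birationally onto the
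cone $\widehat Q$ of all tuples $(u_i)$, with zero entries allowed, such that
$u_i\in\we^iF_i$ for a flag with $\deg F_i\le a_i$. We have
$H^j(E,\cO)=\bigoplus_\nu H^j(Q^a,\cO(\nu))$. By Theorem~\ref{th:qm}, this is
$\C[\widehat Q]$ for $j=0$ and zero for $j>0$. So $\widehat Q$ has rational
singularities. Setting $u_i=0$ for $i\notin\{2,4,\dots,2r\}$ retracts
$\widehat Q$ onto $\cC$, and Theorem~\ref{th:facts}(i) applies.
\end{proof}

Finally, we attach a vector $a$ to each skew-symmetric eigenstructure. Regard a
skew-symmetric polynomial $P$ of grade $d$ as an element of
$\we^2V\otimes S_d$. The coordinates of $P^{[k]}=P^{\wedge k}/k!$ are its
Pfaffians of size $2k$. Let $2r$ be the rank of $P$, let $p=m-2r$, and let
$\varepsilon_1\le\dots\le\varepsilon_p$ be the right minimal indices, which equal
the left ones.

Apply the skew-symmetric Smith form \cite{MMMM} to $P$ and to its reversal. It
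shows that, for $k\le r$, the greatest common divisor of the coordinates of
$P^{[k]}$ is a binary form
\[
D_k=g_1\cdots g_k,\qquad g_1\mid g_2\mid\dots\mid g_r .
\]
Up to scalars, the $g_k$ carry the same information as the finite and infinite
elementary divisors. The vector $P^{[r]}/D_r$ is the coprime Pl\"ucker vector of
the column space, so $rd-\deg D_r=\sum_j\varepsilon_j$. We may therefore set
$a_0=0$ and
\begin{equation}\label{eq:a}
a_{2k}=kd-\deg D_k,\qquad
a_{2k-1}=\Bigl\lceil\frac{a_{2k-2}+a_{2k}}2\Bigr\rceil,\qquad
a_{m-j}=\varepsilon_1+\dots+\varepsilon_j
\end{equation}
for $1\le k\le r$ and $0\le j\le p$. The sequence $a_0,a_2,\dots,a_{2r}$ is
concave and its endpoints are nonnegative. Hence all the $a_i$ are nonnegative.

\section{Singularities of orbit closures of matrix polynomials}\label{sec:pol}

The unstructured case follows from the result for pencils.

\begin{theorem}\label{th:poly}
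All the assertions of Theorem~\ref{th:pencil} hold for $X=\clo(P)$, where $P$ is
any $m\times n$ matrix polynomial of any grade $d\ge1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:comp}, the map $G\times X\to\clo(C_P)$ is smooth. So $X^\nu$
has rational singularities. If $P$ satisfies (d), transpose it if necessary so
that its left minimal indices are zero. Then $C_P$ satisfies (d), and $X$ has
rational singularities.

If (d) fails, decrease one positive left and one positive right minimal index by
one, and add two new simple eigenvalues. The index sum is unchanged, so some
$P'\in\POL_{d,m\times n}$ has the resulting eigenstructure \cite{DDV}. The pencil
$C_{P'}$ is equivalent to a pencil $N$ as in Lemma~\ref{lem:bad}, for $M=C_P$.
Hence $P'\in X$, and $X$ is neither normal nor Cohen--Macaulay at $P'$.
\end{proof}

For skew-symmetric polynomials there are no exceptions.

\begin{theorem}\label{th:skew}
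Let $P$ be any $m\times m$ skew-symmetric matrix polynomial of any grade
$d\ge1$. Then the closure of $\orb^{ss}(P)$ is irreducible and has rational
singularities. In particular, it is normal and Cohen--Macaulay.
\end{theorem}

We may assume that $P\ne0$. Let $X$ be this closure, let $a$ be given by
\eqref{eq:a}, and let
\[
\cC\subset\mathbb M=\prod_{k=1}^r\we^{2k}V\otimes S_{a_{2k}}
\]
be the cone of Lemma~\ref{lem:C}. Divisibility by $D_k$ is a closed condition, so
we can define
\begin{equation}\label{eq:family}
\C^*\times X\to\C^*\times\mathbb M,\qquad(s,P')\mapsto(s,w_1,\dots,w_r),\qquad
w_k=s^{-\binom k2}\,\frac{P'^{[k]}}{D_k}.
\end{equation}
This is a closed embedding, because $P'=g_1w_1$. Let $\cX$ be the closure of its
image in $\C\times\mathbb M$, and let $\cX_0$ be the fibre of $\cX$ over $s=0$.
We will show that $\cX_0=\cC$.

\begin{lemma}\label{lem:limit}
As sets, $\cX_0\subset\cC$.
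\end{lemma}

\begin{proof}
A point $\bar w\in\cX_0$ is the limit at $u=0$ of the image of a formal curve
$(s,P')$ in $\C^*\times\orb^{ss}(P)$, defined over $\mathbb K=\C((u))$. The rank
and the minimal indices are determined by the vanishing of minors, so $P'$ has
the same ones over $\mathbb K$.

Extend the order in $u$ to a valuation $v$ of $\mathbb K(\lambda)$ by taking the
least order of the coefficients of a polynomial. Its valuation ring $R$ has
residue field $\C(\lambda)$. Reduction modulo $u$ sends subspaces of
$V\otimes\mathbb K(\lambda)$ to subspaces of $V\otimes\C(\lambda)$. It preserves
dimensions and inclusions. It does not increase degrees, as one sees by reducing
a suitably scaled Pl\"ucker vector.

There is a basis $x_1,\dots,x_m$ of $V\otimes R$ such that
\[
P'=\sum_{k=1}^ru^{n_k}x_{2k-1}\wedge x_{2k},\qquad n_1\le\dots\le n_r .
\]
Since the limit exists, $v(w_k)=\sum_{j\le k}\bigl(n_j-(j-1)v(s)\bigr)\ge0$ for
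all $k$. Suppose that $k<r$ and $\bar w_k\ne0$. Then $v(w_k)=0$, so
\[
n_k-(k-1)v(s)\le0\le n_{k+1}-kv(s).
\]
As $v(s)>0$, this gives $n_k<n_{k+1}$. Hence $\bar w_k$ is a Pl\"ucker vector of
$F_{2k}=\langle\bar x_1,\dots,\bar x_{2k}\rangle$, and $\deg F_{2k}\le a_{2k}$.

For $0\le j\le p$, let $F_{m-j}$ be the reduction of the annihilator of the first
$j$ vectors of a minimal basis of the null space of $P'$. Then
$\deg F_{m-j}\le a_{m-j}$. Also
$F_{2r}=\langle\bar x_1,\dots,\bar x_{2r}\rangle$ and
$\bar w_r\in\we^{2r}F_{2r}$. Put $F_0=0$.

It remains to fill each gap $F_{2k}\subset F_{2l}$ of this partial flag. The
quotient of the corresponding bundles is $\bigoplus_i\cO(-b_i)$ with
$b_1\le b_2\le\cdots$. The preimage of its first $j$ summands gives a subspace of
degree $\deg F_{2k}+b_1+\dots+b_j$. This is a convex function of $j$, so it lies
below the segment from $(0,a_{2k})$ to $(2l-2k,a_{2l})$. By the concavity of
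$a_0,a_2,\dots,a_{2r}$ and by \eqref{eq:a}, it is at most $a_{2k+j}$.
\end{proof}

To control the general point of $\cX_0$ we use a version of the space of complete
skew forms \cite{Th}. Let $e_1,\dots,e_m$ be the standard basis of $V$. For
$\tau\in(\C^*)^{r-1}$ put $c_j=\tau_1\cdots\tau_{j-1}$ and
\[
\omega_k(\tau)=\frac1{c_1\cdots c_k}
\Bigl(\sum_{j=1}^rc_j\,e_{2j-1}\wedge e_{2j}\Bigr)^{[k]} .
\]
This is $e_1\wedge\dots\wedge e_{2k}$ plus terms that contain at least two $e_i$
with $i>2k$. The coefficients of these terms are monomials divisible by $\tau_k$.
So $\omega(\tau)=(\omega_1(\tau),\dots,\omega_r(\tau))$ is defined for all
$\tau\in\C^{r-1}$.

\begin{lemma}\label{lem:model}
The set $\cV=\{(\tau,g\,\omega(\tau)):\tau\in\C^{r-1},\ g\in GL(V)\}$ is closed
in $\C^{r-1}\times\prod_k(\we^{2k}V\setminus0)$ and smooth over $\C^{r-1}$. It
is stable under the action of $(\C^*)^r$ given by $w_k\mapsto t_kw_k$ and
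$\tau_k\mapsto t_k^2t_{k-1}^{-1}t_{k+1}^{-1}\tau_k$, where $t_0=1$.
\end{lemma}

\begin{proof}
The part $\cV^*$ of $\cV$ over $(\C^*)^{r-1}$ is dense in $\cV$. It is defined by
the conditions that $w_1$ has rank $2r$ and $w_k=w_1^{[k]}/(c_1\cdots c_k)$, and
these are preserved by the torus.

Let $\Omega$ be the open set where the coefficient of
$e_1\wedge\dots\wedge e_{2k}$ in $w_k$ is nonzero for every $k$. Its translates
under $GL(V)$ cover the ambient space. Let $\Lambda$ range over the $m\times2r$
block lower triangular matrices with $2\times2$ diagonal blocks
$\operatorname{diag}(\ell_k,1)$, $\ell_k\ne0$. Consider the map
$(\tau,\Lambda)\mapsto(\tau,\Lambda\omega(\tau))$ into $\cV\cap\Omega$.

The coordinates of $\Lambda\omega_k(\tau)$ with at most one index greater than
$2k$ are minors of the first $2k$ columns of $\Lambda$. From them one recovers
$\ell_1\cdots\ell_k$, and then columns $2k-1$ and $2k$, by formulas that are
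regular on $\Omega$. So the map is a closed embedding into $\Omega$. By
skew-symmetric Gaussian elimination its image contains $\cV^*\cap\Omega$. Hence
the image equals both $\overline{\cV^*}\cap\Omega$ and $\cV\cap\Omega$. All the
assertions follow.
\end{proof}

\begin{lemma}\label{lem:smooth}
The variety $\cX$ is equidimensional. It has an open subset $\cX^\circ$ that is
smooth over $\C$ and contains a dense subset of $\{0\}\times\cC$.
\end{lemma}

\begin{proof}
Let $\widetilde\cV\to\cV$ be the bundle of bases $\xi_1,\dots,\xi_p$ of the
annihilator of the $2r$-plane defined by $w_r$. It is smooth over $\C^{r-1}$, and
$GL(V)$ is transitive on each fibre. We determine the stabilizer of a point above
$\omega(\tau)$. Consider the flag formed by the spaces
$\langle e_1,\dots,e_{2k}\rangle$ with $\tau_k=0$ or $k=r$. The tuple
$\omega(\tau)$ amounts to this flag together with a nondegenerate $2$-vector on
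each successive quotient. So the stabilizer is an extension of a product of
symplectic groups by a unipotent group, and it has no nontrivial characters.

Substitute $\tau_k=s\,g_{k+1}/g_k$. This is a binary form of degree
$2a_{2k}-a_{2k-2}-a_{2k+2}$. By the torus action in Lemma~\ref{lem:model}, the
pullbacks of $\widetilde\cV$ over the two charts of $\PP^1$ glue to a smooth
morphism $\mathcal W\to\C\times\PP^1$. Here $w_k$ takes values in
$\we^{2k}V\otimes\cO(a_{2k})$, and $\xi_j$ takes values in
$V^*\otimes\cO(\varepsilon_j)$. Let
\[
\mathcal S\subset\C\times\mathbb M\times\prod_{j=1}^pV^*\otimes S_{\varepsilon_j}
\]
be the locally closed subscheme of triples $(s,w,\xi)$ such that $(w,\xi)$ is a
section of $\mathcal W$ over $\{s\}\times\PP^1$.

Let $\mathcal N$ be the pullback of the vertical tangent bundle of $\mathcal W$
along such a section. By transitivity, $\mathcal N$ is a quotient of
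$\mathfrak{gl}(V)\otimes\cO$, so $H^1(\PP^1,\mathcal N)=0$. Therefore
$\mathcal S\to\C$ is smooth, of relative dimension
$\operatorname{rank}\mathcal N+\deg\mathcal N$ \cite[Sect.~II.1]{Ko96}. Since the
stabilizers have no characters, each fibre of $\mathcal W$ has an invariant
volume form, unique up to a scalar. So the determinant of the vertical tangent
bundle is pulled back from $\C\times\PP^1$, and $\deg\mathcal N$ does not depend
on the section. Thus $\mathcal S$ is equidimensional.

Let $\cX^\circ\subset\cX$ be the set where no $w_k$ has a zero on $\PP^1$ and the
annihilator of $w_r$ has minimal indices $\varepsilon_1,\dots,\varepsilon_p$. It
contains the image of $\C^*\times\orb^{ss}(P)$, so it is dense. The condition on
the indices says that the spaces of annihilating vectors of degree at most $e$,
for $e\le a_{2r}$, have their generic dimensions. These dimensions are upper
semicontinuous. So $\cX^\circ$ is open, and these spaces form vector bundles on
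it.

We claim that forgetting $\xi$ maps $\mathcal S$ onto $\cX^\circ$. Let
$(s,w,\xi)\in\mathcal S$ with $s\ne0$. Then $P'=g_1w_1$ has rank $2r$ and
satisfies $P'^{[k]}=s^{\binom k2}D_kw_k$, where $w_k$ has no zeros. Moreover,
$\xi$ is a minimal basis of its null space. So $P'\in\orb^{ss}(P)$. The points
with $s\ne0$ are dense in $\mathcal S$ by smoothness. Hence the image of
$\mathcal S$ lies in $\cX$, and therefore in $\cX^\circ$. Conversely, for a point
coming from $\C^*\times\orb^{ss}(P)$, the values of $(\tau,w)$ away from the
eigenvalues lie in $\cV^*$. By continuity and Lemma~\ref{lem:model}, all the
values of all the points of $\cX^\circ$ lie in $\cV$. A minimal basis then
provides $\xi$, which proves the claim.

Thus $\mathcal S$, which is reduced, is an open subset of a vector bundle of
constant rank over $\cX^\circ$, and it meets every fibre. It follows that
$\cX^\circ$ is smooth over $\C$ and equidimensional. Hence $\cX$ is
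equidimensional.

Finally, take a point of $Q^a$ such that no $u_i$ has a zero, and put
$w_k=u_{2k}$ for any choice of representatives. By Theorem~\ref{th:qm}(i), these
tuples $w$ are dense in $\cC$. Their values lie in the orbit of $\omega(0)$. The
bundle defined by $F_{2r}^\perp$ is filtered by the $F_{m-j}^\perp$, with
successive quotients $\cO(-\varepsilon_1),\dots,\cO(-\varepsilon_p)$. This
filtration splits, because $H^1(\cO(\varepsilon_j-\varepsilon_i))=0$ for $i<j$.
So $(0,w)$ lifts to $\mathcal S$, and it lies in $\cX^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:skew}]
By Lemmas~\ref{lem:limit} and \ref{lem:smooth}, the scheme $\cX_0$ is generically
reduced and its reduction is $\cC$. Moreover, every component of $\cX$ has
dimension $\dim\cC+1$.

The action $(s,P')\mapsto(ts,t^rP')$ extends to $\cX$. It gives $s$ the weight
$1$ and $w_k$ the weight $rk-\binom k2>0$, so it contracts $\cX$ to the origin.
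Every component of $\cX$ therefore meets $\{s=0\}$. By dimension, every
component contains the irreducible variety $\cC$. Since $\cX$ is smooth at a
general point of $\cC$, there is only one component. So $\cX$ and $X$ are
irreducible.

By Lemma~\ref{lem:C} and Theorem~\ref{th:facts}(ii), $\cX_0=\cC$ as schemes, and
$\cX$ has rational singularities near the origin. By the contraction, it has
rational singularities everywhere. The same then holds for its open subset
$\C^*\times X$, and hence for $X$.
\end{proof}

\begin{corollary}
The space of forms of degree $N$ on the closure of $\orb^{ss}(P)$ has dimension
\[
\sum_{\nu_1+2\nu_2+\dots+r\nu_r=N}
\chi\bigl(Q^a,\cO(0,\nu_1,0,\nu_2,\dots,0,\nu_r,0,\dots,0)\bigr).
\]
In particular, the Hilbert function and the degree of this closure depend only on
$m$, $d$, the minimal indices, and the degrees of $g_1,\dots,g_r$.
\end{corollary}

\begin{proof}
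Grade $\C[\cX]$ by $\deg s=0$ and $\deg w_k=k$. Each graded piece is a finitely
generated torsion-free $\C[s]$-module. So the fibres $\C[X]$ and $\C[\cC]$ have
the same Hilbert function. The latter is given by Theorem~\ref{th:qm} and the
proof of Lemma~\ref{lem:C}.
\end{proof}

\begin{corollary}
For $2\le2r<m$ and every $d\ge1$, the variety of $m\times m$ skew-symmetric
polynomials of grade $d$ and rank at most $2r$ has rational singularities. For
$1\le r<\min(m,n)$, exactly two of the $rd+1$ generic orbit closures of
unstructured $m\times n$ polynomials of grade $d$ and rank at most $r$ are
normal, and the others are not Cohen--Macaulay.
\end{corollary}

\begin{proof}
The first variety is an orbit closure \cite{DD18,DDD}. In the second case, the
right and left minimal indices of the generic orbits add up to $k$ and $rd-k$,
for $k=0,\dots,rd$ \cite{DD17}. Apply Theorems~\ref{th:skew} and \ref{th:poly}.
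\end{proof}

\section{Conclusions and future work}\label{sec:concl}

We have determined which orbit closures of unstructured and of skew-symmetric
matrix polynomials are normal, are Cohen--Macaulay, or have rational
singularities. The proofs also explain why the two answers differ. In the
unstructured case, a new eigenvalue of a limit can come from the left or from the
right null space, and these two origins give different branches. For a
skew-symmetric polynomial the two null spaces coincide. The same coincidence
underlies the uniqueness of the generic eigenstructure in \cite{DD18}.

Our methods do not give generators for the ideals of the orbit closures, and
finding them is a natural next problem. Another is the classification for
symmetric, alternating, and palindromic polynomials. New obstructions appear
there even for regular pencils. For example, the nilpotent symmetric $2\times2$
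matrices form two lines, so the corresponding congruence orbit closure is not
normal at $\lambda I_2$.

{\small
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{Am} F.~Ambro. Quasi-log varieties. \emph{Proc. Steklov Inst. Math.} 240 (2003).

\bibitem{BeBo} J.~Bender, K.~Bongartz. Minimal singularities in orbit closures of matrix pencils. \emph{Linear Algebra Appl.} 365 (2003).

\bibitem{BB} A.~Bia{\l}ynicki-Birula. Some theorems on actions of algebraic groups. \emph{Ann. of Math.} 98 (1973).

\bibitem{Bob} G.~Bobi\'nski. Normality of maximal orbit closures for Euclidean quivers. \emph{Canad. J. Math.} 64 (2012).

\bibitem{Bon} K.~Bongartz. Minimal singularities for representations of Dynkin quivers. \emph{Comment. Math. Helv.} 69 (1994).

\bibitem{Bou} J.-F.~Boutot. Singularit\'es rationnelles et quotients par les groupes r\'eductifs. \emph{Invent. Math.} 88 (1987).

\bibitem{BF1} A.~Braverman, M.~Finkelberg. Semi-infinite Schubert varieties and quantum $K$-theory of flag manifolds. \emph{J. Amer. Math. Soc.} 27 (2014); arXiv:1111.2266.

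\bibitem{BF2} A.~Braverman, M.~Finkelberg. Weyl modules and $q$-Whittaker functions. \emph{Math. Ann.} 359 (2014); arXiv:1203.1583.

\bibitem{DLP} C.~De Concini, G.~Lusztig, C.~Procesi. Homology of the zero-set of a nilpotent vector field on a flag manifold. \emph{J. Amer. Math. Soc.} 1 (1988).

\bibitem{DDD} F.~De Ter\'an, A.~Dmytryshyn, F.~M.~Dopico. Even grade generic skew-symmetric matrix polynomials with bounded rank. \emph{Linear Algebra Appl.} (2024); arXiv:2312.16672.

\bibitem{DDM} F.~De Ter\'an, F.~M.~Dopico, D.~S.~Mackey. Spectral equivalence of matrix polynomials and the index sum theorem. \emph{Linear Algebra Appl.} 459 (2014).

\bibitem{DDV} F.~De Ter\'an, F.~M.~Dopico, P.~Van Dooren. Matrix polynomials with completely prescribed eigenstructure. \emph{SIAM J. Matrix Anal. Appl.} 36 (2015).

\bibitem{DE} J.~Demmel, A.~Edelman. The dimension of matrices (matrix pencils) with given Jordan (Kronecker) canonical forms. \emph{Linear Algebra Appl.} 230 (1995).

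\bibitem{Dm} A.~Dmytryshyn. Structure preserving stratification of skew-symmetric matrix polynomials. \emph{Linear Algebra Appl.} 532 (2017).

\bibitem{DD17} A.~Dmytryshyn, F.~M.~Dopico. Generic complete eigenstructures for sets of matrix polynomials with bounded rank and degree. \emph{Linear Algebra Appl.} 535 (2017).

\bibitem{DD18} A.~Dmytryshyn, F.~M.~Dopico. Generic skew-symmetric matrix polynomials with fixed rank and fixed odd grade. \emph{Linear Algebra Appl.} 536 (2018); arXiv:1703.05797.

\bibitem{DJKV} A.~Dmytryshyn, S.~Johansson, B.~K{\aa}gstr\"om, P.~Van Dooren. Geometry of matrix polynomial spaces. \emph{Found. Comput. Math.} 20 (2020).

\bibitem{DK} A.~Dmytryshyn, B.~K{\aa}gstr\"om. Orbit closure hierarchies of skew-symmetric matrix pencils. \emph{SIAM J. Matrix Anal. Appl.} 35 (2014).

\bibitem{EEK} A.~Edelman, E.~Elmroth, B.~K{\aa}gstr\"om. A geometric approach to perturbation theory of matrices and matrix pencils. Part II. \emph{SIAM J. Matrix Anal. Appl.} 20 (1999).

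\bibitem{El} R.~Elkik. Singularit\'es rationnelles et d\'eformations. \emph{Invent. Math.} 47 (1978).

\bibitem{FM} M.~Finkelberg, I.~Mirkovi\'c. Semi-infinite flags I. Case of global curve $\PP^1$. \emph{Amer. Math. Soc. Transl. Ser. 2} 194 (1999).

\bibitem{Fo} G.~D.~Forney. Minimal bases of rational vector spaces, with applications to multivariable linear systems. \emph{SIAM J. Control} 13 (1975).

\bibitem{FL18} O.~Fujino, H.~Liu. On normalization of quasi-log canonical pairs. \emph{Proc. Japan Acad. Ser. A} 94 (2018).

\bibitem{FL22} O.~Fujino, H.~Liu. Quasi-log canonical pairs are Du Bois. \emph{J. Algebraic Geom.} 31 (2022).

\bibitem{GN} D.~Gaitsgory, D.~Nadler. Spherical varieties and Langlands duality. \emph{Mosc. Math. J.} 10 (2010).

\bibitem{Ga} F.~R.~Gantmacher. \emph{The Theory of Matrices}. Chelsea, 1959.

\bibitem{Ha62} R.~Hartshorne. Complete intersections and connectedness. \emph{Amer. J. Math.} 84 (1962).

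\bibitem{Ha77} R.~Hartshorne. \emph{Algebraic Geometry}. Springer, 1977.

\bibitem{Ja} J.~C.~Jantzen. Nilpotent orbits in representation theory. In \emph{Lie Theory}, Progr. Math. 228, Birkh\"auser, 2004.

\bibitem{Ka18} S.~Kato. Demazure character formula for semi-infinite flag varieties. \emph{Math. Ann.} 371 (2018).

\bibitem{Ka21} S.~Kato. Frobenius splitting of Schubert varieties of semi-infinite flag manifolds. \emph{Forum Math. Pi} 9 (2021), e5; arXiv:1810.07106.

\bibitem{KLR} R.~Kinser, M.~Lanini, J.~Rajchgot. Equivariant geometry of symmetric quiver orbit closures. arXiv:2410.06929.

\bibitem{Kn} A.~Knutson. Frobenius splitting, point-counting, and degeneration. arXiv:0911.4941.

\bibitem{Ko96} J.~Koll\'ar. \emph{Rational Curves on Algebraic Varieties}. Springer, 1996.

\bibitem{Ko97} J.~Koll\'ar. Singularities of pairs. \emph{Proc. Sympos. Pure Math.} 62, Part 1 (1997).

\bibitem{KK} J.~Koll\'ar, S.~Kov\'acs. Log canonical singularities are Du Bois. \emph{J. Amer. Math. Soc.} 23 (2010).

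\bibitem{KP} H.~Kraft, C.~Procesi. Closures of conjugacy classes of matrices are normal. \emph{Invent. Math.} 53 (1979).

\bibitem{LW} A.~C.~L\H{o}rincz, J.~Weyman. Free resolutions of orbit closures of Dynkin quivers. \emph{Trans. Amer. Math. Soc.} 372 (2019).

\bibitem{MMMM} D.~S.~Mackey, N.~Mackey, C.~Mehl, V.~Mehrmann. Skew-symmetric matrix polynomials and their Smith forms. \emph{Linear Algebra Appl.} 438 (2013).

\bibitem{MvdK} V.~B.~Mehta, W.~van der Kallen. A simultaneous Frobenius splitting for closures of conjugacy classes of nilpotent matrices. \emph{Compositio Math.} 84 (1992).

\bibitem{Oh} T.~Ohta. The singularities of the closures of nilpotent orbits in certain symmetric pairs. \emph{Tohoku Math. J.} 38 (1986).

\bibitem{Pok} A.~Pokrzywa. On perturbations and the equivalence orbit of a matrix pencil. \emph{Linear Algebra Appl.} 82 (1986).

\bibitem{Sa90} M.~Saito. Mixed Hodge modules. \emph{Publ. Res. Inst. Math. Sci.} 26 (1990).

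\bibitem{Sa00} M.~Saito. Mixed Hodge complexes on algebraic varieties. \emph{Math. Ann.} 316 (2000).

\bibitem{SS} F.~Sottile, B.~Sturmfels. A sagbi basis for the quantum Grassmannian. \emph{J. Pure Appl. Algebra} 158 (2001).

\bibitem{Su} K.~Sutar. Orbit closures of representations of source-sink Dynkin quivers. arXiv:1112.0769.

\bibitem{Th} M.~Thaddeus. Complete collineations revisited. \emph{Math. Ann.} 315 (1999).

\bibitem{Vi} E.~B.~Vinberg. On reductive algebraic semigroups. \emph{Amer. Math. Soc. Transl. Ser. 2} 169 (1995).

\bibitem{Zw02} G.~Zwara. Unibranch orbit closures in module varieties. \emph{Ann. Sci. \'Ecole Norm. Sup.} 35 (2002).

\bibitem{Zw03} G.~Zwara. An orbit closure for a representation of the Kronecker quiver with bad singularities. \emph{Colloq. Math.} 97 (2003).

\end{thebibliography}
}
\end{document}
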